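\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\upshape(\roman*),itemsep=1pt}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{supp}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\dom}{\mathcal D(A)}
\newcommand{\X}{\mathcal X}
\newcommand{\HC}{\mathcal C}
\newcommand{\ZC}{\mathfrak C}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A characterization of the H\"older spaces of variable order\\ in the domain of a Feller generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

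\begin{abstract}
Let $A$ be the generator of a Feller process on $\rd$ whose domain contains the test functions. We give a necessary and sufficient condition, in terms of the characteristics of $A$, for a H\"older or H\"older--Zygmund space of variable order to be contained in the domain. The order $\alpha:\rd\to(0,2]$ is an arbitrary function, powers may be replaced by general moduli, and nothing further is assumed about the process. For log-H\"older continuous $\alpha$, the compactly supported $\alpha(\cdot)$-H\"older functions lie in the domain exactly when there is no diffusion part, there is no drift on $\{\alpha\le1\}$, and $|y|^{\alpha(x)}$ is locally uniformly integrable at $y=0$ against the jump kernel. This turns a sufficient condition of K\"uhn and Schilling into a characterization. We also characterize the inclusion in the Favard class, and we apply the results to stable and stable-like processes.
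\end{abstract}

\section{Introduction}

The fractional Laplacian, its variable order versions and the generators of many other Feller processes act on test functions as integro-differential operators with $x$-dependent L\'evy triplet $(b(x),Q(x),\nu(x,dy))$, see \cite{courrege,ltp}. For the fractional Laplacian the whole domain in $C_0(\rd)$ has several exact descriptions \cite{kwas}. For a general Feller generator $A$ the triplet need not even determine the process, and one looks instead for large, concrete function spaces inside the domain $\dom$. Since the order of $A$ may depend on the position, H\"older spaces of variable order are the natural candidates.

The basic result is due to K\"uhn and Schilling \cite[Theorem~3.5]{ks}. They assume that the coefficients are bounded, that $Q$ is continuous, that $\alpha:\rd\to(0,2]$ is uniformly continuous, and that for some $\eps\in(0,\inf\alpha)$
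\begin{equation}\label{eq-ks}
 \alpha(x)\ge\min\{\beta^x_\infty+\eps,2\},\qquad \sup_x\int_{|y|\le1}|y|^{\alpha(x)-\eps}\,\nu(x,dy)<\infty,
\end{equation}
where $\beta_\infty^x$ is the Blumenthal--Getoor index at $x$. Then an $\alpha(\cdot)$-H\"older function in $C_0(\rd)$ belongs to $\dom$, provided that its gradient on $\{1<\alpha<2\}$ and its Hessian on $\{\alpha=2\}$ exist and have $C_0$-extensions.

The gap $\eps$ has been closed in some situations where the order is constant. For L\'evy processes a finite $\alpha$-moment suffices, see \cite[Theorem~3.2]{ks} and, for $\alpha=1$, \cite{cygan}. Sandri\'c, Valenti\'c and Wang \cite[Proposition~2.2]{svw} prove It\^o's formula for pure-jump L\'evy-type processes and an $x$-independent modulus of index larger than one, assuming that the corresponding moment of $\nu(x,\cdot)$ is bounded. In the converse direction, Guillen and Schwab \cite[Theorem~1.14]{gs} show that Lipschitz operators from $C_b^\alpha$ to $C_b$ with the global comparison property are represented by L\'evy measures with bounded $\alpha$-moments. Mapping properties in generalized H\"older spaces are studied in \cite{bae}, and the opposite inclusion, of $\dom$ in a H\"older space, in \cite{k-levy,k-feller}. We know of no earlier condition which is both necessary and sufficient for general Feller generators, even if $\alpha$ is constant. Bounded $\alpha$-moments are not such a condition, see Example~\ref{ex-zero}.

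In this paper we decide, for every function $\alpha:\rd\to(0,2]$ and every Feller generator with $C_c^\infty(\rd)\subseteq\dom$, whether the space of order $\alpha(\cdot)$ lies in $\dom$. A H\"older condition at a point $z$ also restricts a function near other points $x$, so the relevant modulus is
\[
 \Omega(x,r)=\inf_{z\in\rd}\min\{r+|x-z|,1\}^{\alpha(z)},
\]
which can be much smaller than $r^{\alpha(x)}$. From $\Omega$ and the triplet at $x$ we form a number $T_m(x)$, which measures the diffusion, the jumps and the drift below the scale $2^{-m}$. Our main result, Theorem~\ref{th-loc}, states that
\[
 \HC_c^{\alpha(\cdot)}\subseteq\dom\quad\Longleftrightarrow\quad T_m\to0\ \text{ locally uniformly as } m\to\infty .
\]
Theorem~\ref{th-glob} is the corresponding statement for functions vanishing at infinity. Theorem~\ref{th-fav} shows that local boundedness of $T_0$ characterizes the inclusion in the Favard class. These three results hold for H\"older and H\"older--Zygmund spaces with general moduli. Theorem~\ref{th-ind} deals with individual functions; it gives the theorem of K\"uhn and Schilling without the gap $\eps$ and without any continuity assumption on $\alpha$ or $Q$.

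The results are stated in Section~\ref{s-main}. In Section~\ref{s-point} we estimate $Au(x)$ from above and below for a fixed $x$. In Section~\ref{s-unif} we derive the theorems from these estimates. For sufficiency we mollify and use that $A$ is closed, as is done for L\'evy processes in \cite{ks}. For necessity we glue test functions together and apply a category argument of Orlicz--Pettis type. Three auxiliary lemmas are proved in the appendix.

\section{Basic definitions and notation}\label{s-def}

We write $B(x,r)$ and $B[x,r]$ for open and closed balls, and $\|f\|_{x,r}:=\sup_{B[x,r]}|f|$. The words increasing and decreasing are used in the weak sense. We fix a radial function $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B[0,1/2]$, and set $\chi_k(y):=\chi(2^ky)$. We also fix an even probability density $\phi\in C_c^\infty(B(0,1))$ and set $f_\delta:=f*\delta^{-d}\phi(\cdot/\delta)$ for $0<\delta\le1$. The letter $C$ denotes constants which depend only on $d$ and on the fixed cut-off functions; further dependence is shown by subscripts. For compact $K$, the Fr\'echet space of smooth functions supported in $K$ is denoted by $C_K^\infty$.

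\medskip\noindent
\textbf{Function spaces:} A \emph{gauge} is a map $\omega:\rd\times(0,\infty)\to(0,1]$ such that, for each $z$,
\[
 \omega(z,r)\text{ increases in }r,\quad \omega(z,r)/r^2\text{ decreases in }r,\quad \omega(z,0+)=0,\quad \omega(z,1)=1.
\]
No regularity in $z$ is required, not even measurability. Note that $\omega(z,r)\ge r^2$ for $r\le1$, and $\omega(z,\lambda r)\le\lambda^2\omega(z,r)$ for $\lambda\ge1$. With $\ell$ running through the affine functions, we consider two norms:
\begin{align}
 \|f\|_\omega&:=\|f\|_\infty+\sup_{z}\ \inf_{\ell}\ \sup_{0<t\le1}\frac{\|f-\ell\|_{z,t}}{\omega(z,t)},\tag{H}\\
 \|f\|_\omega&:=\|f\|_\infty+\sup_{z}\ \sup_{0<t\le1}\ \inf_{\ell}\frac{\|f-\ell\|_{z,t}}{\omega(z,t)}.\tag{Z}
\end{align}
The functions $f\in C_b(\rd)$ with finite norm form the \emph{H\"older space} $\HC^\omega$ in case (H), and the \emph{H\"older--Zygmund space} $\ZC^\omega$ in case (Z). Definitions of this kind go back to Calder\'on and Zygmund \cite{cz} and Campanato \cite{camp}. In case (H) we always assume that, for each $z$,
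\[
 W_z(r):=\omega(z,r)/r\quad\text{is monotone on }(0,1];
\]
the direction may depend on $z$. Since $W_z(r)\le(r/t)W_z(t)$ for $r\ge t$, this gives
\begin{equation}\label{eq-qc}
 W_z(r)\le\lambda\max\{W_z(t'),W_z(t)\}\qquad\text{if } 0<t'\le t\le1,\ \lambda\ge1,\ t'\le r\le\lambda t.
\end{equation}

We treat both cases together and write $\X$ for either space. The norm is lower semicontinuous under uniform convergence, because the approximating affine functions stay in bounded sets. Hence $\X$ is a Banach space. By Taylor's formula, $\|u\|_\omega\le C\|u\|_{C^2}$. We set $\X_0:=\X\cap C_0(\rd)$, write $\X_c(U)$ for the elements of $\X$ with compact support in an open set $U$, and put $\X_c:=\X_c(\rd)$.

Any function $\alpha:\rd\to(0,2]$ defines a gauge $\omega(z,r)=\min\{r,1\}^{\alpha(z)}$ with monotone $W_z$, and we then write $\HC^{\alpha(\cdot)}$ and $\ZC^{\alpha(\cdot)}$. By Lemma~\ref{a-aff}(ii), a function $f\in C_b(\rd)$ is in $\HC^{\alpha(\cdot)}$ if, and only if, it is differentiable on $\{\alpha>1\}$ and, for some $M$ and all $|y|\le1$,
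\begin{equation}\label{eq-hol}
\begin{aligned}
 |f(x+y)-f(x)|&\le M|y|^{\alpha(x)}&&\text{if }\alpha(x)\le1,\\
 |f(x+y)-f(x)-\nabla f(x)\cdot y|&\le M|y|^{\alpha(x)}&&\text{if }\alpha(x)>1.
\end{aligned}
\end{equation}
These are the H\"older conditions used in \cite{ks}. For $\alpha\equiv1$ the two spaces are the Lipschitz class and the Zygmund class.

The \emph{effective gauge} is
\[
 \Omega(x,r):=\inf_{z\in\rd}\omega(z,r+|x-z|),\qquad \Omega_k(x):=\Omega(x,2^{-k}).
\]
Clearly $\Omega\le\omega$. Since $\omega(z,\lambda r+s)\le\lambda^2\omega(z,r+s)$ for $\lambda\ge1$, the function $\Omega$ is again a gauge.

\medskip\noindent
\textbf{Feller processes:} Throughout, $(X_t)_{t\ge0}$ is a Feller process with semigroup $(P_t)_{t\ge0}$ on $C_0(\rd)$ and generator $(A,\dom)$. We assume that it is \emph{rich}, that is, $C_c^\infty(\rd)\subseteq\dom$. Killing and explosion are allowed. By Courr\`ege's theorem \cite{courrege}, \cite[Theorem~2.21]{ltp}, $A$ agrees on $C_c^\infty(\rd)$ with
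\begin{equation}\label{eq-L}
\begin{aligned}
 Lu(x):={}&-c(x)u(x)+b(x)\cdot\nabla u(x)+\tfrac12\tr\big(Q(x)\nabla^2u(x)\big)\\
 &+\int\big(u(x+y)-u(x)-\nabla u(x)\cdot y\I_{\{|y|<1\}}\big)\,\nu(x,dy),
\end{aligned}
\end{equation}
where $c(x)\ge0$ and $(b(x),Q(x),\nu(x,\cdot))$ is a L\'evy triplet. Integrals against $\nu$ never include the origin. We use \eqref{eq-L} for all $u\in C_b^2(\rd)$. The \emph{symbol} is $q(x,\xi):=-e^{-ix\cdot\xi}L(e^{i\xi\cdot\bullet})(x)$. The process has \emph{bounded coefficients} if $c$, $b$, $Q$ and $\int\min\{1,|y|^2\}\,\nu(\cdot,dy)$ are bounded. It has \emph{no drift at} $x$ if
\[
 \int_{|y|<1}|y|\,\nu(x,dy)<\infty\quad\text{and}\quad b(x)=\int_{|y|<1}y\,\nu(x,dy).
\]
For $k\ge0$ we introduce the coefficients at scale $2^{-k}$:
\begin{gather*}
 b_k(x):=b(x)+\int y\big(\chi_k(y)-\I_{\{|y|<1\}}\big)\,\nu(x,dy),\\
 c_k(x):=c(x)+\int(1-\chi_k(y))\,\nu(x,dy),\qquad Q_k(x):=Q(x)+\int yy^\top\chi_k(y)\,\nu(x,dy).
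\end{gather*}
The following facts are standard.

\begin{lemma}\label{l-basic}
\begin{enumerate}
\item The functions $c_k,b_k,Q_k$ are continuous, and the coefficients of $L$ are locally bounded.
\item If $K$ is compact and $V\supseteq K$ is open, then every $u\in C_K^\infty$ satisfies $\sup_{x\notin V}|Au(x)|\le C_{A,K,V}\|u\|_\infty$ and $\|Au\|_\infty\le C_{A,K}\|u\|_{C^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the closed graph theorem, $A:C_K^\infty\to C_0(\rd)$ is continuous. So $x\mapsto A[\psi(\cdot-x)](x)$ is continuous for every $\psi\in C_c^\infty(\rd)$. The choices $\psi=-\chi_k$, $y_i\chi_k$ and $y_iy_j\chi_k$ give $c_k$ and the entries of $b_k$ and $Q_k$. All coefficients are dominated by $c_0+|b_0|+\tr Q_0$.

(ii) Take $\theta\in C_c^\infty(V)$ with $\theta\ge\I_K$. For $x\notin V$ we have $|Au(x)|\le\|u\|_\infty\nu(x,K-x)\le\|u\|_\infty A\theta(x)$. The second estimate follows from the first one, with $V$ bounded, and from (i).
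\end{proof}

\section{Main results}\label{s-main}

For $x,z\in\rd$ put $w_k(x,z):=2^k\omega(z,2^{-k}+|x-z|)$. A finite string $v_m,\dots,v_n\in\rd$, $0\le m\le n$, is \emph{admissible at} $x$ if $|v_k|\le2^k\Omega_k(x)$ for all $k$ and if, in case (H) only,
\begin{equation}\label{eq-adm}
 |v_i+\dots+v_j|\le\max\{w_i(x,z),w_j(x,z)\}\qquad\text{for all } m\le i\le j\le n,\ z\in\rd.
\end{equation}
One should think of $v_k$ as the change in the slope of a function between the scales $2^{-k}$ and $2^{-k-1}$. We define
\begin{gather*}
 D_m(x):=\sup\Big\{\sum_{k=m}^nv_k\cdot b_k(x)\,;\ n\ge m,\ (v_m,\dots,v_n)\text{ admissible at }x\Big\},\\
 I_m(x):=\int_{|y|<2^{-m}}\Omega(x,|y|)\,\nu(x,dy),\qquad \sigma(x):=\lim_{r\to0}\frac{\Omega(x,r)}{r^2}\in[1,\infty],
\end{gather*}
and, with the convention $\infty\cdot0=0$,
\begin{equation}\label{eq-T}
 T_m(x):=\sigma(x)\tr Q(x)+I_m(x)+D_m(x)\in[0,\infty].
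\end{equation}
In case (Z) we simply have $D_m(x)=\sum_{k\ge m}2^k\Omega_k(x)|b_k(x)|$.

Our first result is the characterization announced in the introduction. All proofs are given in Section~\ref{s-unif}.

\begin{theorem}\label{th-loc}
Let $(X_t)_{t\ge0}$ be a rich Feller process, let $\X$ be $\HC^\omega$ or $\ZC^\omega$, and let $U\subseteq\rd$ be open. The following are equivalent.
\begin{enumerate}
\item $\X_c(U)\subseteq\dom$.
\item $T_m\to0$ locally uniformly on $U$. In other words, $Q=0$ on $U$, and $I_m\to0$ and $D_m\to0$ locally uniformly on $U$.
\end{enumerate}
If they hold, then $Af=\lim_{\delta\to0}Lf_\delta$ uniformly for every $f\in\X_c(U)$.
\end{theorem}

In particular, the inclusion depends only on the symbol, even if several Feller processes share this symbol. For functions without compact support the condition has to be uniform in space.

\begin{theorem}\label{th-glob}
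We have $\X_0\subseteq\dom$ if, and only if, the coefficients are bounded, $\sup_xT_0(x)<\infty$, and
\begin{equation}\label{eq-tau}
 \tau(\eps):=\sup\{T_m(x)\,;\ x\in\rd,\ m\ge0,\ \Omega_m(x)\le\eps\}\xrightarrow[\eps\to0]{}0.
\end{equation}
In this case $Af=\lim_{\delta\to0}Lf_\delta$ uniformly for every $f\in\X_0$.

Suppose that $\sup_x\omega(x,r)\to0$ as $r\to0$, as is the case for an order with $\inf\alpha>0$. Then $\X_0\subseteq\dom$ if, and only if, the coefficients are bounded and $\sup_xT_m(x)\to0$.
\end{theorem}

The criterion takes a simpler form in the most common situations. Given $\alpha:\rd\to(0,2]$, we write
\[
 J_m(x):=\int_{|y|<2^{-m}}|y|^{\alpha(x)}\,\nu(x,dy).
\]
We call $\alpha$ \emph{log-H\"older continuous} if $|\alpha(x)-\alpha(z)|\log(1/|x-z|)$ is bounded for $x,z$ in compact sets with $0<|x-z|\le1/2$.

\begin{corollary}\label{cor}
All limits below are locally uniform on $\rd$.
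\begin{enumerate}
\item Let $b=0$ and let every $\nu(x,\cdot)$ be symmetric. Then $\X_c\subseteq\dom$ if, and only if, $Q=0$ and $I_m\to0$.
\item Let $\alpha:\rd\to(0,1]$ be arbitrary. Then $\HC_c^{\alpha(\cdot)}\subseteq\dom$ if, and only if, $Q=0$, $I_m\to0$, and there is no drift at any point.
\item Let $\alpha:\rd\to(0,2]$ be log-H\"older continuous. Then $\HC_c^{\alpha(\cdot)}\subseteq\dom$ if, and only if, $Q=0$, $J_m\to0$, and there is no drift on $\{\alpha\le1\}$. These conditions are sufficient for every lower semicontinuous $\alpha$.
\item Let $\alpha:\rd\to(0,2)$ be log-H\"older continuous. Then $\ZC_c^{\alpha(\cdot)}\subseteq\dom$ if, and only if,
\[
 \int_R^\infty\sup_{|\xi|\le\rho}|q(x,\xi)|\,\frac{d\rho}{\rho^{1+\alpha(x)}}\xrightarrow[R\to\infty]{}0.
\]
\end{enumerate}
\end{corollary}

\begin{example}[Stable and stable-like processes]\label{ex-stable}
Let $q(x,\xi)=|\xi|^{\gamma(x)}$ with a continuous function $\gamma:\rd\to(0,2)$. By Corollary~\ref{cor}(i),
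\[
 \X_c\subseteq\dom\iff\int_0^\delta\frac{\Omega(x,r)}{r^{1+\gamma(x)}}\,dr\xrightarrow[\delta\to0]{}0\quad\text{locally uniformly.}
\]
This allows the order of the space to touch the order of the operator. Let $\gamma$ be constant, so that $A=-(-\Delta)^{\gamma/2}$. For $p>0$ put $\alpha(x):=\gamma+\eta(|x|)$, where $\eta(0):=0$,
\[
 \eta(s):=p\,\frac{\log\log(1/s)}{\log(1/s)}\quad(0<s\le s_0),\qquad\eta(s):=\eta(s_0)\quad(s>s_0),
\]
and $s_0\le e^{-e}$ is so small that $\alpha\le2$. Both $\eta$ and $\theta(r):=r^{\gamma+\eta(r)}$ increase on $(0,1]$, whence $\Omega(0,r)\ge\theta(r)$. Choosing $z$ with $|z-x|=r\le|z|$ gives $\Omega(x,r)\le4\theta(r)$ for all $x$. Since $\theta(r)=r^\gamma\log^{-p}(1/r)$ for $r\le s_0$, Theorem~\ref{th-glob} shows that
\[
 \HC_0^{\alpha(\cdot)}\subseteq\dom\iff p>1.
\]
Here $\alpha$ is uniformly continuous and $J_m(0)=\infty$. So the conditions in Corollary~\ref{cor}(iii) are not necessary if $\alpha$ is merely continuous.
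\end{example}

The next theorem explains what remains if $T_0$ is only bounded.

\begin{theorem}\label{th-fav}
The following are equivalent.
\begin{enumerate}
\item $T_0$ is locally bounded.
\item $\X_c$ is contained in the Favard class: $\sup_{t>0}t^{-1}\|P_tf-f\|_\infty<\infty$ for all $f\in\X_c$.
\item For every compact $K$, the closure of $C_K^\infty$ in $\X$ is contained in $\dom$.
\end{enumerate}
\end{theorem}

Our last main result concerns individual functions, and it allows a diffusion part. A Borel set $N$ has \emph{potential zero} if $\mathbb E^x\int_0^\infty\I_N(X_s)\,ds=0$ for all $x$.

\begin{theorem}\label{th-ind}
Let $\alpha:\rd\to(0,2]$ be any function such that $J_0$ is locally bounded, $Q=0$ on $\{\alpha<2\}$, and there is no drift on $\{\alpha\le1\}$. Let $f\in\HC_0^{\alpha(\cdot)}$. Let $g$ be a vector field with $g=\nabla f$ on $\{\alpha>1\}$, and suppose that there is a field $h$ of symmetric matrices such that, whenever $Q(x)\ne0$,
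\[
 f(x+y)=f(x)+g(x)\cdot y+\tfrac12y\cdot h(x)y+o(|y|^2)\qquad\text{as }y\to0.
\]
Define $Lf$ by \eqref{eq-L}, with $g$ and $h$ in place of the gradient and the Hessian.
\begin{enumerate}
\item $f\in\dom$ if, and only if, $Lf$ coincides outside a set of potential zero with some $F\in C_0(\rd)$. In this case $Af=F$.
\item If the coefficients are bounded, $\sup_xJ_m(x)\to0$, and $g,h$ have entries in $C_0(\rd)$, then $f\in\dom$ and $Af=Lf$.
\end{enumerate}
\end{theorem}

Two examples show why the conditions have the form given above.

\begin{example}[Bounded moments do not suffice]\label{ex-zero}
Let $d=1$, $\alpha\in(0,1)$, $a(x):=|x|^{-\alpha}\chi(x)$ for $x\ne0$, and $a(0):=0$. The formula
\[
 P_tf(x):=f(0)+e^{-ta(x)}(f(x)-f(0))
\]
defines a Feller semigroup: the process jumps to $0$ at rate $a(x)$ and stays there. For $u\in C_c^\infty(\mathbb R)$ the function $F:=a\cdot(u(0)-u)$ is in $C_0(\mathbb R)$ and $P_tu-u=\int_0^tP_sF\,ds$, so the process is rich. It has no diffusion part and no drift, and $\nu(x,\cdot)=a(x)\delta_{-x}$. Thus $\beta_\infty^x=0$ and $\int|y|^\alpha\,\nu(x,dy)\le1$.

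Nevertheless $f(x):=|x|^\alpha\chi(x)$ is not in $\dom$: the pointwise limit of $t^{-1}(P_tf-f)$ is $0$ at the origin and $-1$ for $0<|x|\le1/2$. So one cannot just put $\eps=0$ in \eqref{eq-ks}.
\end{example}

\begin{example}[The role of $D_m$]
Let $X_t=X_0+t$ on $\mathbb R$, so that $\dom=C_0^1(\mathbb R)$. Let $\alpha(0):=2$ and $\alpha(x):=1+\min\{|x|,1\}$ for $x\ne0$. Then $Q=0$, $\nu=0$ and $\{\alpha\le1\}=\emptyset$. The function $f(x):=x^2\sin(1/x)\chi(x)$ is not in $\dom$. It does lie in $\HC_c^{\alpha(\cdot)}$, because its first order Taylor remainder at a point $0<|x|\le1/2$ is at most
\[
 C|y|\min\{1,|y|/x^2\}\le C|x|^{-2|x|}|y|^{1+|x|}\le C|y|^{\alpha(x)},
\]
and it is at most $Cy^2$ at all other points. For general $\alpha$, the condition on $D_m$ therefore says more than the absence of drift on $\{\alpha\le1\}$.
\end{example}

\begin{remark}
(i) Condition \eqref{eq-ks} implies $\sup_xJ_m(x)=O(2^{-m\eps})$. By \cite[Lemma~A.3]{ks} it also implies the assumptions of Theorem~\ref{th-ind} on $Q$ and on the drift. Hence Theorem~\ref{th-ind}(ii) contains \cite[Theorem~3.5]{ks}. Here we read the hypotheses on $f$ in that theorem as they are used in its proof, namely $|f(x+y)-f(x)-g(x)\cdot y|\le M|y|^{\alpha(x)}$ with $M$ independent of $x$.

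(ii) The proof in \cite{ks} goes through the pointwise result \cite[Theorem~3.1]{ks}. We do not use that result, since it needs a further assumption on the symbol near the starting point. Indeed, let $\Phi(s):=s^3/(1+s^2)$. The flow $X_t=\Phi(\Phi^{-1}(X_0)+t)$ is a rich Feller process with $Lu=(\Phi'\circ\Phi^{-1})u'$. Thus $q(0,\cdot)=0$ and $\beta_\infty^0=0$, but $f(x):=|x|^{1/6}\chi(x)$ satisfies $t^{-1}(P_tf(0)-f(0))\sim t^{-1/2}$ as $t\to0$.
\end{remark}

\section{Pointwise estimates}\label{s-point}

In this section $x\in\rd$ is fixed, and we often omit it from $\Omega_k$, $b_k$, $\nu$ and similar symbols. The first two lemmas say that $T_m(x)$ is, up to constants, the norm of the functional $u\mapsto Lu(x)$ on scales below $2^{-m}$. The larger scales are controlled by
\[
 N_m(x):=c(x)+2^m|b_m(x)|+\nu(x,\{|y|\ge2^{-m-1}\}),
\]
which is locally bounded by Lemma~\ref{l-basic}.

\begin{lemma}\label{l-up}
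For all $u\in C_b^2(\rd)$ and $m\ge0$,
\[
 |Lu(x)|\le C\,T_m(x)\|u\|_\omega+C\,N_m(x)\|u\|_\infty.
\]
\end{lemma}

\begin{proof}
We may assume that $M:=\|u\|_\omega>0$. For $k\ge0$ let
\[
 e_k:=\min_{p\in\rd}\ \sup_{|y|\le2^{-k}}|u(x+y)-u(x)-p\cdot y|,
\]
let $p_k$ be a minimizer, and set $v_k:=p_{k+1}-p_k$. Comparison with $p=0$ gives $|p_k|\le4\cdot2^k\|u\|_\infty$. Comparison with $p=\nabla u(x)$ gives $|p_k-\nabla u(x)|\le C_u2^{-k}$, and so $|v_k|\le C_u2^{-k}$.

Given $z$, let $\ell$ be the affine function of Lemma~\ref{a-aff}(i) for $r=2^{-k}$. Comparison with $p=\nabla\ell$ gives
\[
 2^ke_k+|p_k-\nabla\ell|\le CMw_k(x,z).
\]
Taking the infimum over $z$ we obtain
\begin{equation}\label{eq-ek}
 e_k\le CM\Omega_k,\qquad|v_k|\le2^{k+1}(e_k+e_{k+1})\le CM2^k\Omega_k.
\end{equation}
In case (H) the function $\ell$ does not depend on $k$. As $w_{j+1}\le2w_j$, we then also have
\[
 |v_i+\dots+v_j|=|p_{j+1}-p_i|\le CM\max\{w_i(x,z),w_j(x,z)\}.
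\]
In both cases, the strings $\pm(CM)^{-1}(v_m,\dots,v_n)$ are therefore admissible, and
\begin{equation}\label{eq-dr}
 \Big|\sum_{k=m}^nv_k\cdot b_k\Big|\le CMD_m\qquad\text{for all }n\ge m.
\end{equation}

Define
\[
 R(y):=u(x+y)-u(x)-p_m\cdot y\,\chi_m(y)-\sum_{k\ge m}v_k\cdot y\,\chi_k(y).
\]
Inserting $\nabla u(x)=p_m+\sum_{k\ge m}v_k$ into \eqref{eq-L} yields
\begin{equation}\label{eq-dec}
 Lu(x)=-cu(x)+p_m\cdot b_m+\sum_{k\ge m}v_k\cdot b_k+\tfrac12\tr\big(Q\nabla^2u(x)\big)+\int R\,d\nu.
\end{equation}
Sum and integral may be interchanged here, because $|v_k|\le C_u2^{-k}$ and
\[
 \sum_{k\ge0}2^{-k}|y|\,\big|\chi_k(y)-\I_{\{|y|<1\}}\big|\le4|y|^2\I_{\{|y|<1\}}.
\]

The first two terms in \eqref{eq-dec} are bounded by $CN_m\|u\|_\infty$, and the third is controlled by \eqref{eq-dr}. For $|y|=2^{-k}$ we have $|u(x+y)+u(x-y)-2u(x)|\le2e_k\le CM\Omega_k$. Letting $k\to\infty$ gives $|\nabla^2u(x)|\le CM\sigma(x)$, so the fourth term is bounded by $CM\sigma\tr Q$.

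It remains to estimate $R$. Observe that
\begin{equation}\label{eq-shell}
 2^{-j-1}\le|y|<2^{-j}\quad\Longrightarrow\quad\chi_k(y)=1\ \text{ for }k<j,\qquad\chi_k(y)=0\ \text{ for }k>j.
\end{equation}
If $|y|\ge2^{-m-1}$, then only $p_m$ and $v_m$ occur in $R(y)$, and $|R(y)|\le C\|u\|_\infty$. If $y$ is as in \eqref{eq-shell} with $j>m$, then
\[
 R(y)=u(x+y)-u(x)-p_j\cdot y-v_j\cdot y\,\chi_j(y),
\]
and \eqref{eq-ek} gives $|R(y)|\le CM\Omega_j\le CM\Omega(x,|y|)$. Thus $\int|R|\,d\nu\le CN_m\|u\|_\infty+CMI_m$.
\end{proof}

\begin{lemma}\label{l-low}
If $0\le\lambda<T_m(x)$, then there is $u\in C_c^\infty(\rd)$ with
\[
 \spt u\subseteq B[x,2^{1-m}],\qquad\|u\|_\omega\le C,\qquad\|u\|_\infty\le C\Omega_m(x),\qquad Lu(x)\ge\lambda/3.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the construction.} Fix $\psi\in C_c^\infty(\rd)$ with $\I_{\{1/2\le|y|\le1\}}\le\psi\le\I_{\{1/4<|y|<2\}}$. For $n\ge m$ and an admissible string $(v_m,\dots,v_n)$ consider
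\begin{gather*}
 u_1(x+y):=4^n\Omega_n|y|^2\chi_n(y),\qquad u_2(x+y):=\sum_{k=m}^n\Omega_k\psi(2^ky),\\
 u_3(x+y):=\sum_{k=m}^nv_k\cdot y\,\chi_k(y).
\end{gather*}
These functions are supported in $B[x,2^{1-m}]$, and
\[
 Lu_1(x)\ge4^n\Omega_n\tr Q,\qquad Lu_2(x)\ge\int_{2^{-n}\le|y|<2^{-m}}\Omega(x,|y|)\,\nu(dy),\qquad Lu_3(x)=\sum_{k=m}^nv_k\cdot b_k.
\]
One of the three terms in \eqref{eq-T} exceeds $\lambda/3$. So, for a suitable choice of $n$ and of the string, some $u\in\{u_1,u_2,u_3\}$ satisfies $Lu(x)\ge\lambda/3$.

\emph{Step 2: estimates around $x$.} For $r>0$ put $P(r):=0$ if $u\in\{u_1,u_2\}$. If $u=u_3$, let $P(r)$ be the sum of those $v_k$ for which $2^{-k}\ge2r$. We claim that
\begin{equation}\label{eq-test}
 |u(x+y)-P(r)\cdot y|\le C\Omega(x,r)\quad(|y|\le r),\qquad|\nabla^2u(x+y)|\le C\frac{\Omega(x,|y|)}{|y|^2}\quad(y\ne0).
\end{equation}
For $u_1$ both estimates follow from $4^n\Omega_n\le\Omega(x,|y|)/|y|^2$, which holds for $0<|y|\le2^{-n}$. To $u_2$, $\nabla^2u_2$ and $\nabla^2u_3$ only the indices with $1/4\le2^k|y|\le2$ contribute. There are at most four of them, and they satisfy $2^{-k}|v_k|\le\Omega_k\le16\,\Omega(x,|y|)$. Finally, for $0<|y|\le r$,
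\[
 |u_3(x+y)-P(r)\cdot y|\le\sum_{k:\,|y|<2^{-k}<2r}2^k\Omega_k|y|\le2\Omega(x,2r)\le8\Omega(x,r).
\]
This proves \eqref{eq-test}. Taking $r=2^{1-m}$, for which $P(r)=0$, we get $\|u\|_\infty\le C\Omega_m$.

\emph{Step 3: estimates around any $z$.} Let $s:=|z-x|$ and $0<t\le1$. If $t>s/2$, set $\ell_t:=P(3t)\cdot(\bullet-x)$. Since $B[z,t]\subseteq B[x,3t]$,
\[
 \|u-\ell_t\|_{z,t}\le C\Omega(x,3t)\le C\omega(z,5t)\le C\omega(z,t).
\]
If $t\le s/2$, let $\ell_t$ be the first order Taylor polynomial of $u$ at $z$. On $B[z,t]$ we have
\[
 |\nabla^2u|\le Cs^{-2}\Omega(x,s/2)\le Cs^{-2}\omega(z,3s/2)\le Ct^{-2}\omega(z,t),
\]
and again $\|u-\ell_t\|_{z,t}\le C\omega(z,t)$. This finishes the proof in case (Z).

\emph{Step 4: case (H).} By Lemma~\ref{a-aff}(iii) it suffices to show that
\begin{equation}\label{eq-slope}
 |\nabla\ell_t-\nabla\ell_{t'}|\le C\max\{W_z(t),W_z(t')\},\qquad0<t'<t\le1.
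\end{equation}
If $t\le s/2$, the left-hand side vanishes. If $t'>s/2$, it vanishes or equals $|v_i+\dots+v_j|$ with $m\le i\le j\le n$ and $6t'\le2^{-j}\le2^{-i}<6t$. For $k\in\{i,j\}$ we have $2^{-k}>s$, hence $w_k(x,z)\le4W_z(2^{-k})$. Now \eqref{eq-slope} follows from \eqref{eq-adm} and \eqref{eq-qc}.

If $t'\le s/2<t$, put $t_0:=\min\{s,t\}\in(s/2,s]$. On $B[z,s/2]$, both $\ell_{t_0}$ and $\ell_{t'}=\ell_{s/2}$ are within $C\omega(z,t_0)$ of $u$. Therefore $|\nabla\ell_{t_0}-\nabla\ell_{t'}|\le CW_z(t_0)$. The previous case applies to the pair $t_0,t$, and $W_z(t_0)\le\max\{W_z(t),W_z(t')\}$. This gives \eqref{eq-slope}.
\end{proof}

The third lemma is used to verify the condition on $D_m$ in case (H).

\begin{lemma}\label{l-drift}
Let $\vartheta$ be $\omega(x,\cdot)$ or $\Omega(x,\cdot)$. Put $V_k:=2^k\vartheta(2^{-k})$ and $\Theta_l:=\int_{|y|<2^{-l}}\vartheta(|y|)\,\nu(x,dy)$. Assume that all admissible strings satisfy $|v_i+\dots+v_j|\le\max\{V_i,V_j\}$; in case (H) this always holds for $\vartheta=\omega(x,\cdot)$.
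\begin{enumerate}
\item If $(V_k)$ increases and there is no drift at $x$, then $D_m(x)\le4\Theta_m$.
\item If $(V_k)$ decreases, then $D_m(x)\le V_m|b_l(x)|+8\Theta_l$ for $0\le l\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement about $\omega(x,\cdot)$ is \eqref{eq-adm} with $z=x$. Let $(v_m,\dots,v_n)$ be admissible, and put $v_k:=0$ for all other $k$. For $y$ and $j\ge0$ as in \eqref{eq-shell} we have $V_j|y|\le4\vartheta(|y|)$.

(i) Here $b_k=\int y\chi_k(y)\,\nu(dy)$, so that $\sum_kv_k\cdot b_k=\int y\cdot\sum_kv_k\chi_k(y)\,\nu(dy)$. The inner sum vanishes if $j<m$. Otherwise it is a convex combination of $\sum_{k<j}v_k$ and $\sum_{k\le j}v_k$, and its norm is at most $V_j$.

(ii) We have
\[
 \sum_kv_k\cdot b_k=b_l\cdot\sum_kv_k-\int y\cdot\sum_kv_k\big(\chi_l(y)-\chi_k(y)\big)\,\nu(dy)
\]
and $|\sum_kv_k|\le V_m$. The inner sum vanishes if $j<l$. Otherwise its norm is at most $|v_j|+|\sum_{k>j}v_k|\le2V_j$.
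\end{proof}

\section{Uniform limits}\label{s-unif}

The closed graph theorem and Lemma~\ref{l-low} only show that $T_m$ must be locally bounded. To see that it must tend to zero we need the following proposition. We say that a sequence $(u_i)\subseteq C_c^\infty(\rd)$ \emph{concentrates at} $x_0$ if
\[
 \sup_i\|u_i\|_\omega<\infty,\qquad\|u_i\|_\infty\to0,\qquad\spt u_i\subseteq B[x_0,R_i]\ \text{ with }0<R_i\to0.
\]

\begin{proposition}\label{p-conc}
If $\X_c(U)\subseteq\dom$ and $(u_i)$ concentrates at $x_0\in U$, then $\|Au_i\|_\infty\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: each $u_i$ vanishes on a ball $B(x_0,\rho_i)$, $0<\rho_i\le R_i$.} The assumptions pass to subsequences, so it is enough to find one subsequence along which $Au_i\to0$. We may thus assume that $\|u_i\|_\omega\le1$ and
\[
 B[x_0,R_1]\subseteq U,\qquad R_{i+1}\le\rho_i/2,\qquad\|u_{i+1}\|_\infty\le\rho_i^2.
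\]
The supports are then disjoint, and $\sum_{i>j}\|u_i\|_\infty\le2\rho_j^2$. We show that $f:=\sum_{i\in S}u_i$ lies in $\X_c(U)$ for every $S\subseteq\mathbb N$. The claim then follows from Lemma~\ref{a-baire}.

Fix $z$ and $t\le1$. If $B[z,t]$ meets none of the sets $\spt u_i$, $i\in S$, then $f=0$ on this ball. Otherwise let $j\in S$ be the smallest index such that $\spt u_j$ meets $B[z,t]$. If the ball meets a second support, then $2t\ge\rho_j/2$. Whether it does or not,
\begin{equation}\label{eq-glue}
 \sum_{i\in S\setminus\{j\}}\|u_i\|_{z,t}\le32t^2\le32\,\omega(z,t).
\end{equation}
In case (Z) it follows that $\inf_\ell\|f-\ell\|_{z,t}\le33\,\omega(z,t)$.

In case (H) we need one $\ell$ for all $t$. There is at most one $i_0\in S$ with $z\in\spt u_{i_0}$. If it exists, choose $\ell$ with $\|u_{i_0}-\ell\|_{z,t}\le\omega(z,t)$ for all $t\le1$; otherwise put $\ell:=0$. Unless $j=i_0$, the function $u_j$ vanishes near $z$, and Lemma~\ref{a-aff}(ii) gives $\|u_j\|_{z,t}\le3\,\omega(z,t)$. Together with \eqref{eq-glue} this yields $\|f-\ell\|_{z,t}\le36\,\omega(z,t)$ for all $t\le1$.

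\emph{Step 2: $u_i$, $\nabla u_i$ and $\nabla^2u_i$ vanish at $x_0$.} By Taylor's formula, $\|u_i\,\chi((\cdot-x_0)/\rho)\|_{C^2}\to0$ as $\rho\to0$ for each $i$. Hence $u_i=u_i'+u_i''$, where both summands are supported in $\spt u_i$, $u_i'$ vanishes near $x_0$, and $\|u_i''\|_{C^2}\le1/i$. Step~1 applies to $(u_i')$, and $Au_i''\to0$ by Lemma~\ref{l-basic}(ii).

\emph{Step 3: the general case.} Suppose that the assertion fails. After passing to a subsequence and multiplying by bounded factors, we may assume that $a_i:=Au_i$ has norm $1$ for all $i$. Since $u_i\to0$ and $A$ is closed, $(a_i)$ has no convergent subsequence.

There are then $\theta\in(0,1]$ and a subsequence, again called $(a_i)$, in which every term has distance at least $\theta$ from the span of its predecessors. Indeed, suppose that the inductive choice of such a subsequence stops for every $\theta$. Then, for every $\theta$, all but finitely many $a_i$ lie within $\theta$ of a finite-dimensional space. This makes $(a_i)$ totally bounded, a contradiction.

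Let $s_k:=\|\sum_{j=1}^k\lambda_ja_{i+j}\|_\infty$ for real numbers $\lambda_j$. Then $|\lambda_k|\le s_k/\theta$ and $s_{k-1}\le s_k+|\lambda_k|\le2s_k/\theta$. By iteration,
\begin{equation}\label{eq-indep}
 \Big\|\sum_{j=1}^n\lambda_ja_{i+j}\Big\|_\infty\ge(\theta/2)^n\max_j|\lambda_j|.
\end{equation}
Fix $n>1+d+d^2$. By linear algebra, there is for each $i$ a combination $\tilde u_i=\sum_{j=1}^n\lambda_{ij}u_{i+j}$ with $\max_j|\lambda_{ij}|=1$ whose derivatives of order $0$, $1$ and $2$ vanish at $x_0$. The sequence $(\tilde u_i)$ concentrates at $x_0$, so $A\tilde u_i\to0$ by Step~2. This contradicts \eqref{eq-indep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-loc}]
(ii)$\Rightarrow$(i). Let $f\in\X_c(U)$. For small $\delta$ the functions $f_\delta$ are supported in a fixed compact set $K\subseteq U$. Choose a bounded open set $V$ with $K\subseteq V\subseteq\overline V\subseteq U$. We apply Lemmas~\ref{l-up} and~\ref{a-moll} on $V$, and Lemma~\ref{l-basic}(ii) outside $V$, to get
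\[
 \|Af_\delta-Af_{\delta'}\|_\infty\le C\|f\|_\omega\sup_VT_m+C_{A,K,V,m}\|f_\delta-f_{\delta'}\|_\infty.
\]
Letting first $\delta,\delta'\to0$ and then $m\to\infty$ shows that $(Af_\delta)$ is Cauchy. As $A$ is closed, $f\in\dom$ and $Af=\lim_{\delta\to0}Lf_\delta$.

(i)$\Rightarrow$(ii). If (ii) fails, then there are $\lambda>0$, $x_i\to x_0\in U$ and $m_i\to\infty$ with $T_{m_i}(x_i)>\lambda$. Let $u_i$ be the corresponding functions from Lemma~\ref{l-low}. Since
\[
 \Omega_{m_i}(x_i)\le\omega(x_0,2^{-m_i}+|x_i-x_0|)\to0,
\]
they concentrate at $x_0$. But $\|Au_i\|_\infty\ge\lambda/3$, which contradicts Proposition~\ref{p-conc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-glob}]
\emph{Sufficiency.} Every string $(0,\dots,0,v_m)$, indexed by $0,\dots,m$, with $|v_m|=2^m\Omega_m(x)$ is admissible at $x$. Hence $2^m\Omega_m|b_m|\le D_0$. Moreover, $\Omega(x,|y|)\ge\Omega_m(x)/4$ for $|y|\ge2^{-m-1}$. These two facts give
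\[
 N_m(x)\le c(x)+\nu(x,\{|y|\ge1\})+4T_0(x)/\Omega_m(x).
\]
Given $\eps\in(0,1)$ and $x$, let $m$ be the smallest index with $\Omega_m(x)\le\eps$. Then $\Omega_m(x)>\eps/4$, and Lemma~\ref{l-up} shows that
\begin{equation}\label{eq-int}
 \|Lu\|_\infty\le C\tau(\eps)\|u\|_\omega+C_{A,\omega,\eps}\|u\|_\infty,\qquad u\in C_b^2(\rd).
\end{equation}
Let $f\in\X_0$. As $R\to\infty$, the test functions $f_\delta\,\chi(\cdot/R)$ converge to $f_\delta$ in the $C^2$-norm. Since the coefficients are bounded and $A$ is closed, $f_\delta\in\dom$ and $Af_\delta=Lf_\delta$. By \eqref{eq-int} and Lemma~\ref{a-moll}, $(Af_\delta)$ is Cauchy, and we conclude as before.

\emph{Necessity.} By the closed graph theorem, $A:\X_0\to C_0(\rd)$ is bounded. Lemma~\ref{l-low} shows that $T_0$ is bounded. Since $\|u\|_\omega\le C\|u\|_{C^2}$, the proof of Lemma~\ref{l-basic}(i) shows that $c_0,b_0,Q_0$, and hence the coefficients, are bounded.

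Suppose that \eqref{eq-tau} fails. Then there are $x_i$ and $m_i$ with $T_{m_i}(x_i)>\lambda>0$ and $4^{-m_i}\le\Omega_{m_i}(x_i)\to0$. Let $u_i$ be given by Lemma~\ref{l-low}, so that $\|Au_i\|_\infty\ge\lambda/3$. If $(x_i)$ has a convergent subsequence, this contradicts Proposition~\ref{p-conc}. Otherwise we pass to a subsequence with $|x_i-x_j|>6$ for $i\ne j$ and $\sum_i\|u_i\|_\infty<\infty$. Each ball of radius $1$ meets at most one support, so all subseries of $\sum_iu_i$ belong to $\X_0$. This contradicts Lemma~\ref{a-baire}.

Finally, let $\sup_x\omega(x,r)\to0$. Then $\sup_x\Omega_m(x)\to0$, and \eqref{eq-tau} implies $\sup_xT_m(x)\to0$. Conversely, if this holds and the coefficients are bounded, then Lemma~\ref{l-up} with a fixed large $m$ can be used in place of \eqref{eq-int}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We apply Theorem~\ref{th-loc} and begin with two observations.

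First, suppose that $\inf_{r\le1}\Omega(x,r)/r>0$ and $T_m(x)\to0$. Then there is no drift at $x$. Indeed, $I_m(x)<\infty$ gives $\int_{|y|<1}|y|\,\nu(x,dy)<\infty$, so that $b_m(x)\to b(x)-\int_{|y|<1}y\,\nu(x,dy)$. This limit vanishes because $2^m\Omega_m|b_m|\le D_m$.

Second, let $\alpha$ be log-H\"older continuous and $K$ compact. Then there is $\kappa>0$ with
\begin{equation}\label{eq-log}
 \kappa\,r^{\alpha(x)}\le\Omega(x,r)\le r^{\alpha(x)},\qquad x\in K,\ r\le1.
\end{equation}
To see this put $\rho:=r+|x-z|$. If $\rho>1/2$, then $\omega(z,\rho)\ge1/4$. If $\rho\le1/2$, then $|\alpha(x)-\alpha(z)|\log(1/\rho)$ is bounded, and so $\rho^{\alpha(z)}\ge\kappa\rho^{\alpha(x)}\ge\kappa r^{\alpha(x)}$.

(i) Since $\chi$ is even, $b_k=0$ and $D_m=0$.

(ii) We have $\Omega(x,r)\ge r$ for $r\le1$, so necessity follows from the first observation. For each $z$, $w_k(x,z)$ increases in $k$. Hence $2^k\Omega_k$ increases, and \eqref{eq-adm} reads $|v_i+\dots+v_j|\le2^j\Omega_j$. If there is no drift, Lemma~\ref{l-drift}(i) gives $D_m\le4I_m$, and sufficiency follows.

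(iii) Necessity follows from the two observations. For sufficiency let $\alpha$ be lower semicontinuous. As $I_m\le J_m$, it remains to show that $D_{m_i}(x_i)\to0$ whenever $x_i\to x$ in a compact set $K$ and $m_i\to\infty$. Put $\eps_l:=\sup_KJ_l$. If $\alpha(x_i)\le1$, then $D_{m_i}(x_i)\le4\eps_{m_i}$ by Lemma~\ref{l-drift}(i). So we may assume that $\alpha(x_i)>1$ for all $i$. For fixed $l$ and large $i$, Lemma~\ref{l-drift}(ii) gives
\[
 D_{m_i}(x_i)\le2^{-m_i(\alpha(x_i)-1)}|b_l(x_i)|+8\eps_l.
\]
If $\alpha(x)>1$, the first term tends to $0$ by lower semicontinuity. If $\alpha(x)\le1$, its upper limit is at most $|b_l(x)|\le\eps_l$, because $b_l$ is continuous and there is no drift at $x$. Now let $l\to\infty$.

(iv) Put $q^*(x,\rho):=\sup_{|\xi|\le\rho}|q(x,\xi)|$. We use the comparison of the symbol with Pruitt's function, cf.\ \cite{pruitt,schilling}:
\begin{equation}\label{eq-pr}
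 q^*(x,2^k)\asymp c(x)+2^k|b_k(x)|+4^k\tr Q(x)+\int\min\{1,4^k|y|^2\}\,\nu(x,dy),
\end{equation}
with constants independent of $x$ and $k$. The upper bound follows from the L\'evy--Khintchine formula with truncation $y\chi_k(y)$. For the lower bound, note that the right-hand side is at most $c_k+2^k|b_k|+4^k\tr Q_k$. The number $c_k$ and the entries of $2^kb_k$ and $4^kQ_k$ have the form
\[
 A[\psi(2^k(\cdot-x))](x)=-\int q(x,2^k\xi)\,\widehat\psi(\xi)\,d\xi
\]
with fixed test functions $\psi(y)=\int e^{iy\cdot\xi}\widehat\psi(\xi)\,d\xi$. Moreover, $|q(x,2^k\xi)|\le2(1+|\xi|^2)q^*(x,2^k)$, since $\sqrt{|q(x,\cdot)|}$ is subadditive. This proves \eqref{eq-pr}.

As $q^*(x,\cdot)$ increases, the condition in (iv) means that $\sum_{k\ge m}2^{-k\alpha(x)}q^*(x,2^k)\to0$ uniformly on each compact set $K$. On $K$ we have $\eps\le\alpha\le2-\eps$ for some $\eps>0$. We insert the four terms of \eqref{eq-pr} into this sum. The contribution of $c$ tends to $0$ uniformly. That of $b_k$ is comparable to $D_m$ by \eqref{eq-log}. That of $Q$ is infinite unless $Q(x)=0$. Summing two geometric series, we see that the last contribution is comparable to the integral in
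\[
 J_m(x)\le\int\min\{|y|,2^{-m}\}^{\alpha(x)}\,\nu(x,dy)\le J_l(x)+2^{-m\eps}\nu(x,\{|y|\ge2^{-l}\}),\qquad l\ge0.
\]
It therefore tends to $0$ uniformly on $K$ exactly when $J_m$ does, and $J_m\asymp I_m$ by \eqref{eq-log}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-fav}]
We show that each of the three statements is equivalent to the following one: for every compact $K$,
\begin{equation}\label{eq-bd}
 \|Au\|_\infty\le C_{A,\omega,K}\|u\|_\omega,\qquad u\in C_K^\infty.
\end{equation}
For (i) this follows from Lemmas~\ref{l-up} and~\ref{l-low} with $m=0$, together with Lemma~\ref{l-basic}(ii).

If \eqref{eq-bd} holds and $f\in\X_c$, then $t^{-1}\|P_tf_\delta-f_\delta\|_\infty\le\|Af_\delta\|_\infty$ is bounded in $t$ and $\delta$ by Lemma~\ref{a-moll}. Letting $\delta\to0$ gives (ii). Conversely, (ii) implies \eqref{eq-bd} by the uniform boundedness principle, applied to the operators $t^{-1}(P_t-1)$ on the Banach space $\{f\in\X;\ \spt f\subseteq K\}$.

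Finally, \eqref{eq-bd} implies (iii) because $A$ is closed, and (iii) implies \eqref{eq-bd} by the closed graph theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-ind}]
(i) If $Q(x)\ne0$, then $\alpha(x)=2$ and $\sigma(x)=1$. By Lemma~\ref{l-drift}, $T_0\le\tr Q+|b_0|+9J_0$, so $T_0$ is locally bounded. Lemmas~\ref{l-up} and~\ref{a-moll} show that $\sup_\delta|Lf_\delta|$ is locally bounded.

Next we check that $Lf_\delta(x)\to Lf(x)$ for every $x$. If $\alpha(x)\le1$, the terms containing the gradient or $g$ cancel, since there is no drift at $x$. If $\alpha(x)>1$, then $f$ is differentiable at $x$, and $\nabla f_\delta(x)\to g(x)$. If $Q(x)\ne0$, then also $\nabla^2f_\delta(x)\to h(x)$. Both limits hold because a remainder of size $o(|y|^j)$ contributes $o(1)$ to the $j$th derivative of $f_\delta$ at $x$. In all cases, Lemmas~\ref{a-moll} and~\ref{a-aff}(ii) bound the integrand by $C\|f\|_\omega\min\{|y|^{\alpha(x)},1\}$, and dominated convergence applies.

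We realize the process with c\`adl\`ag paths in $\rd\cup\{\partial\}$, and extend functions by $0$ at $\partial$. Almost surely the path is bounded on compact subintervals of $[0,\zeta)$ and equals $\partial$ from the lifetime $\zeta$ on, see \cite[Section~III.2]{ry}. Hence the exit times $\zeta_R$ from $B(0,R)$ increase to $\zeta$, and $f(X_{t\wedge\zeta_R})\to f(X_t)$. For $u\in C_c^\infty(\rd)$ the process
\begin{equation}\label{eq-mart}
 u(X_{t\wedge\zeta_R})-\int_0^{t\wedge\zeta_R}Lu(X_s)\,ds
\end{equation}
is a martingale under every $\mathbb P^x$. The function $f_\delta$ is a $C^2$-limit of test functions, and the coefficients are locally bounded. So $Lf_\delta$ is continuous, and \eqref{eq-mart} is a martingale for $u=f_\delta$. It follows that $Lf$ is a Borel function and, by bounded convergence, that \eqref{eq-mart} is a martingale for $u=f$.

Suppose that $Lf=F\in C_0(\rd)$ outside a set of potential zero. Taking expectations and letting $R\to\infty$ gives $P_tf-f=\int_0^tP_sF\,ds$. Thus $f\in\dom$ and $Af=F$. Conversely, let $f\in\dom$. Then $\int_0^{t\wedge\zeta_R}(Lf-Af)(X_s)\,ds$ is a continuous martingale of finite variation, and so it vanishes. Hence $\{Lf\ne Af\}$ has potential zero.

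(ii) By (i) it suffices to show that $Lf\in C_0(\rd)$. For every $k$,
\[
 Lf=-c_kf+b_k\cdot g+\tfrac12\tr(Q_kh)+S_kf+E_k,
\]
where $S_kf(x):=\int f(x+y)(1-\chi_k(y))\,\nu(x,dy)$ and
\[
 E_k(x):=\int\big(f(x+y)-f(x)-g(x)\cdot y-\tfrac12y\cdot h(x)y\big)\chi_k(y)\,\nu(x,dy).
\]
By \eqref{eq-hol} and the boundedness of $g$ and $h$, we have $|E_k|\le C_{f,g,h}J_k\to0$ uniformly. The first three terms are in $C_0(\rd)$, because $c_k,b_k,Q_k$ are bounded and continuous.

For $u\in C_c^\infty(\rd)$ we have $S_ku(x)=A[u\,(1-\chi_k(\cdot-x))](x)$. This function of $x$ is continuous, as in Lemma~\ref{l-basic}(i), and it equals $Au(x)$ for large $|x|$. So $S_ku\in C_0(\rd)$. Since $\|S_k(f-u)\|_\infty\le\|c_k\|_\infty\|f-u\|_\infty$, also $S_kf\in C_0(\rd)$. Therefore $Lf$ is a uniform limit of functions in $C_0(\rd)$.
\end{proof}

\appendix
\section{Appendix}

We first collect some elementary facts on affine approximation. They rest on the identity $\|\ell\|_{z,t}=|\ell(z)|+t|\nabla\ell|$ for affine $\ell$.

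\begin{lemma}\label{a-aff}
Let $f\in C_b(\rd)$, $z\in\rd$ and $0\le M<\infty$.
\begin{enumerate}
\item Let $\|f\|_\omega\le M$, $x\in\rd$ and $0<r\le2$. Then $\|f-\ell\|_{x,r}\le7M\omega(z,r+|x-z|)$ for some affine $\ell$. In case (H), $\ell$ can be chosen independently of $r$.
\item In case (H), let $\|f\|_\omega\le M$ and $0<|y|\le1$. If $W_z$ decreases on $(0,1]$, then $|f(z+y)-f(z)|\le3M\omega(z,|y|)$. If $W_z$ increases on $(0,1]$ and $f$ is differentiable at $z$, then $|f(z+y)-f(z)-\nabla f(z)\cdot y|\le2M\omega(z,|y|)$.
\item In case (H), suppose that there are affine functions $\ell_t$ such that, for all $t,t'\in(0,1]$,
\[
 \|f-\ell_t\|_{z,t}\le M\omega(z,t),\qquad|\nabla\ell_t-\nabla\ell_{t'}|\le M\max\{W_z(t),W_z(t')\}.
\]
Then some affine $\ell$ satisfies $\|f-\ell\|_{z,t}\le3M\omega(z,t)$ for all $t\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\|f\|_\omega\le M$ in case (H), there is an affine $\ell^*$ with $\|f-\ell^*\|_{z,t}\le M\omega(z,t)$ for all $t\le1$. It satisfies $\ell^*(z)=f(z)$ and $|\nabla\ell^*|\le\|\ell^*\|_{z,1}\le2M$.

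(i) Put $s:=|x-z|$, so that $B[x,r]\subseteq B[z,r+s]$. In case (Z), use the definition of the norm if $r+s\le1$, and take $\ell=0$ otherwise. In case (H), take $\ell=0$ if $s\ge1$. If $s<1$, take $\ell=\ell^*$ and note that $\|f-\ell^*\|_{z,3}\le7M$.

(ii) If $W_z$ decreases, then $|y|\le\omega(z,|y|)$, and so $|\nabla\ell^*\cdot y|\le2M\omega(z,|y|)$. If $W_z$ increases, then $|\nabla f(z)-\nabla\ell^*|\le MW_z(0+)\le MW_z(|y|)$.

(iii) If $W_z$ decreases, let $a:=\nabla\ell_1$. Otherwise the slopes $\nabla\ell_t$ are bounded, and we let $a$ be one of their cluster points as $t\to0$. In both cases $|a-\nabla\ell_t|\le MW_z(t)$ for all $t$. Hence $\ell:=f(z)+a\cdot(\bullet-z)$ satisfies $\|\ell-\ell_t\|_{z,t}\le2M\omega(z,t)$.
\end{proof}

The spaces $\X$ need not be translation invariant, but mollification is bounded on them. For H\"older spaces with a regular variable exponent, a lemma of this kind, with the same distinction between small and large scales, can be found in \cite{vita}.

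\begin{lemma}\label{a-moll}
We have $\|f_\delta\|_\omega\le C\|f\|_\omega$ for all $f\in\X$ and $0<\delta\le1$.
\end{lemma}

\begin{proof}
Let $M:=\|f\|_\omega$ and fix $z$. For $r\le2$ let $\ell^r$ be given by Lemma~\ref{a-aff}(i) with $x=z$. Since $\phi$ is even, mollification preserves affine functions. For $\delta\le t\le1$ put $\ell_t:=\ell^{2t}$. Then
\[
 \|f_\delta-\ell_t\|_{z,t}\le\|f-\ell^{2t}\|_{z,2t}\le CM\omega(z,t).
\]
Differentiating the kernel gives
\begin{equation}\label{eq-ker}
 |\nabla^j(f_\delta-\ell^{2\delta})|\le CM\delta^{-j}\omega(z,\delta)\quad\text{on }B[z,\delta],\qquad j=1,2.
\end{equation}
For $t<\delta$ let $\ell_t$ be the first order Taylor polynomial of $f_\delta$ at $z$. By \eqref{eq-ker} with $j=2$,
\[
 \|f_\delta-\ell_t\|_{z,t}\le CMt^2\delta^{-2}\omega(z,\delta)\le CM\omega(z,t).
\]
This settles case (Z). In case (H), $\ell^r$ does not depend on $r$. For $t'<t$, the difference $\nabla\ell_t-\nabla\ell_{t'}$ thus vanishes unless $t'<\delta\le t$. In that case \eqref{eq-ker} with $j=1$ bounds it by $CMW_z(\delta)\le CM\max\{W_z(t),W_z(t')\}$. Now apply Lemma~\ref{a-aff}(iii).
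\end{proof}

The last lemma adapts to generators a category argument which is familiar from theorems of Orlicz--Pettis type, see \cite{kalton,labuda}.

\begin{lemma}\label{a-baire}
Let $u_i\in C_0(\rd)$ satisfy $\sum_i\|u_i\|_\infty<\infty$. If $f_S:=\sum_{i\in S}u_i\in\dom$ for every $S\subseteq\mathbb N$, then $\|Au_i\|_\infty\to0$.
\end{lemma}

\begin{proof}
Put $A_n:=n(P_{1/n}-1)$, and identify subsets of $\mathbb N$ with points of the compact space $\{0,1\}^{\mathbb N}$. Each map $S\mapsto A_nf_S$ is continuous. For $\eps>0$ the sets
\[
 F_k:=\{S\,;\ \|A_nf_S-A_kf_S\|_\infty\le\eps\text{ for all }n\ge k\}
\]
are therefore closed, and by assumption they cover $\{0,1\}^{\mathbb N}$. By Baire's theorem some $F_k$ has an interior point $S$. For all large $i$, both $S\cup\{i\}$ and $S\setminus\{i\}$ lie in $F_k$. Subtracting, we get $\|A_nu_i-A_ku_i\|_\infty\le2\eps$ for all $n\ge k$. Letting $n\to\infty$ gives $\|Au_i\|_\infty\le2\eps+2k\|u_i\|_\infty$. Hence $\limsup_i\|Au_i\|_\infty\le2\eps$.
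\end{proof}

\end{document}
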